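# Short proofs for representation homology and the derived Harish-Chandra isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berest, Felder, Patotski, Ramadoss and Willwacher identified representation homology with the Chevalley–Eilenberg homology of a current Lie coalgebra. We prove their theorem in full generality from one equation for a generic matrix. We then give a short proof of their derived Harish-Chandra conjecture for every reductive Lie algebra. This replaces their separate arguments for special cases and yields their constant term identity for all root systems.

## 1. Results and earlier work

Throughout, $k$ is a field of characteristic zero. Theorem numbers in [1] refer to the version dated March 4, 2015. The main theorem of that paper, Theorem 3.1, is the following. Definitions are recalled in §2.

**Theorem A.** *Let $A$ be an augmented DG algebra, and let $C$ be a conilpotent coaugmented DG coalgebra with a quasi-isomorphism $\Omega C\to A$. For every $n\ge1$ there are isomorphisms*
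$$
\mathrm{DRep}_n(A)\cong \mathcal C^c(\mathfrak{gl}_n^*(\bar C);k),\qquad
\mathrm{DRep}_n(A)^{\mathrm{GL}}\cong \mathcal C^c(\mathfrak{gl}_n^*(C),\mathfrak{gl}_n^*(k);k)
$$
*in the homotopy category of augmented commutative DG algebras. Consequently,*
$$
H_\bullet(A,n)\cong H_\bullet(\mathfrak{gl}_n^*(\bar C);k),\qquad
H_\bullet(A,n)^{\mathrm{GL}}\cong H_\bullet(\mathfrak{gl}_n^*(C),\mathfrak{gl}_n^*(k);k).
$$

Much of the rest of [1] is devoted to computing this homology for $A=k[x,y]$ and its Lie analogue. For a finite-dimensional Lie algebra $\mathfrak l$, define the DG algebra
$$
K(\mathfrak l)=k[\mathfrak l\times\mathfrak l]\otimes\Lambda\mathfrak l^*,\qquad (d\varphi)(x,y)=\varphi([x,y])\quad(\varphi\in\mathfrak l^*).
$$
The main conjecture of [1] (Conjectures 1 and 2, in the form of Proposition 8.1) is the following statement.

**Theorem B.** *Let $\mathfrak g$ be the Lie algebra of a connected reductive group $G$, with Cartan subalgebra $\mathfrak h$ and Weyl group $W$. Then restriction*
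$$K(\mathfrak g)^G\longrightarrow K(\mathfrak h)^W$$
*is a quasi-isomorphism.*

If $\mathfrak h$ is not split, $W$-invariance is understood after extending scalars.

**Corollary C.** *If $\mathfrak g$ has rank $l$ and root system $R$, then*
$$
\frac{(1-qt)^l}{(1-q)^l(1-t)^l}\,\mathrm{CT}\prod_{\alpha\in R}\frac{(1-qte^\alpha)(1-e^\alpha)}{(1-qe^\alpha)(1-te^\alpha)}
=\sum_{w\in W}\frac{\det(1-qtw)}{\det(1-qw)\det(1-tw)}.
$$

### Earlier proofs

The proof of Theorem A in [1] passes through the noncommutative representation functor $\sqrt[n]{-}$. It uses Bergman's adjunction, the cobar adjunction, Yoneda's lemma, and a separate theorem comparing associative and Lie cobar constructions. The appendix of [1] gives a second proof using operadic twisting morphisms. The recent involutive version [3] also proceeds by a chain of natural bijections.

Towards Theorem B, the paper [1] proves:

- the cases $\mathfrak{gl}_2$ and $\mathfrak{sl}_2$, by generators and relations (Theorems 4.1 and 8.1);
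- the stable classical cases, and surjectivity on homology in types A, B and C, by cyclic and dihedral homology (Theorems 4.2 and 8.2 and the discussion following the latter);
- Corollary C in type A (Theorem 5.1), using a vanishing theorem for the quantum plane and the computation of its cyclic homology.

The type A integral can also be evaluated with Hall–Littlewood or Macdonald polynomials; see [11]. That method computes only the Euler characteristic.

For general $\mathfrak g$, Joseph [12] proved surjectivity in degree zero. Li, Nadler and Yun [14] obtained the degree-zero isomorphism, and the derived analogue for groups, through the cocenter of the affine Hecke category. They rely on a local geometric Langlands equivalence; see [8]. Sempliner and Yang [15] prove normality of the commuting scheme, also by Langlands methods.

### What is new

1. **Theorem A is proved directly from the definitions**, without the intermediate functors and theorems listed above. The theorem is formal in nature, and the Maurer–Cartan equation underlies the earlier proofs too. The gain here is one of economy.
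2. **Theorem B is proved for all $\mathfrak g$ from two short lemmas**, using only classical facts. To my knowledge this proof is new. In view of [14], the novelty claimed is the proof rather than the statement.

No result of [1] is used. We do not reprove the strong Macdonald theorem, which [1, §9] quotes from Fishel, Grojnowski and Teleman.

Several ideas are borrowed. Generic matrices describe derived representation schemes already in [2]. The complex in §3 is a family of Carrell–Lieberman complexes [6], familiar from equivariant Hodge cohomology [16]. Weight arguments like that of Lemma 1 occur in [16] and [4]. Ginzburg [9] applied the Grothendieck–Springer construction to commuting varieties. The use of currents to split a pullback is due to Wells [17].

## 2. Proof of Theorem A

### Definitions

Differentials have degree $-1$, and the Koszul sign rule applies. For a map $f$ of degree $-1$, write $\partial f=df+fd$. For maps from a coalgebra to an algebra, write $f*g=\mu(f\otimes g)\Delta$. For maps from a Lie coalgebra with cobracket $\delta$ to a commutative algebra, write $[f,g]=\mu(f\otimes g)\delta$.

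The cobar construction $\Omega C$ is the free algebra on $\bar C[-1]$. Its differential is defined by requiring the tautological map $\tau:\bar C\to\Omega C$, of degree $-1$, to satisfy
$$\partial\tau+\tau*\tau=0.\tag{1}$$

For a DG Lie coalgebra $D$, the algebra $\mathcal C^c(D;k)$ is the free graded commutative algebra on $D[-1]$. Its differential is defined by requiring the tautological map $\sigma:D\to\mathcal C^c(D;k)$ to satisfy
$$\partial\sigma+\tfrac12[\sigma,\sigma]=0.\tag{2}$$
Replacing $\frac12$ by another nonzero constant only rescales the generators.

The Lie coalgebra $\mathfrak{gl}_n^*(\bar C)$ is the coalgebra $M_n(k)^*\otimes\bar C$ with $\delta=\Delta-\Delta^{\rm op}$. The relative complex in Theorem A is, by definition, the subalgebra of $\mathfrak{gl}_n$-invariants in $\mathcal C^c(\mathfrak{gl}_n^*(\bar C);k)$.

For a DG algebra $Q$, let $Q_n$ be the commutative DG algebra carrying the universal DG representation $Q\to M_n(Q_n)$. The objects $\mathrm{DRep}_n(A)$ and $\mathrm{DRep}_n(A)^{\rm GL}$ are defined to be $Q_n$ and $Q_n^{\mathrm{GL}_n}$, for any cofibrant $Q$ with a quasi-isomorphism $Q\to A$ [2]. The cobar construction of a conilpotent coalgebra is cofibrant [13, §1.3], so we take $Q=\Omega C$.

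### The proof

Put $S=\mathcal C^c(\mathfrak{gl}_n^*(\bar C);k)$. Since $S$ is graded commutative and $\sigma$ is odd, we have $\mu(\sigma\otimes\sigma)\Delta^{\rm op}=-\sigma*\sigma$. Hence $\frac12[\sigma,\sigma]=\sigma*\sigma$.

Regard $\sigma:M_n(k)^*\otimes\bar C\to S$ as a matrix-valued map $X:\bar C\to M_n(S)$. The coproduct of $M_n(k)^*$ is dual to matrix multiplication, so (2) becomes
$$\partial X+X*X=0.\tag{3}$$
Thus $S$ is freely generated by the entries of $X(c)$, with $c$ running over a homogeneous basis of $\bar C$, and its differential is given by (3).

Comparing (1) and (3) shows that $\tau(c)\mapsto X(c)$ defines a DG representation $\Omega C\to M_n(S)$. This representation is universal. Indeed, let $\phi:\Omega C\to M_n(P)$ be a DG representation with $P$ commutative. There is exactly one graded algebra map $S\to P$ sending $X$ to $\phi\tau$. It commutes with the differentials because $\phi\tau$ satisfies (3), by (1). Therefore
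$$(\Omega C)_n=S.$$

On both sides the augmentation sets $X=0$, and $\mathrm{GL}_n$ acts by conjugating $X$. In characteristic zero, $\mathrm{GL}_n$-invariants coincide with $\mathfrak{gl}_n$-invariants, and taking them commutes with homology. This proves all four isomorphisms. $\square$

**Remark.** The argument also proves the Lie version [1, Theorem 6.5(a)]. For cocommutative $C$, replace $\Omega C$ by the free Lie algebra on $\bar C[-1]$, and $M_n(k)$ by a finite-dimensional Lie algebra. Equation (1) becomes $\partial\tau+\frac12[\tau,\tau]=0$, which already has the form (2).

## 3. Proof of Theorem B

Both complexes commute with field extension, and split reductive groups are defined over $\mathbb Q$. We may therefore take $k=\mathbb C$.

Let $T$ be the maximal torus with Lie algebra $\mathfrak h$, and choose a Borel subgroup $B\supset T$. Write $\mathfrak b=\mathfrak h\oplus\mathfrak n$ and $\mathfrak g=\mathfrak n_-\oplus\mathfrak b$, and call the roots of $\mathfrak n$ positive. Choose representatives $\dot w\in N_G(T)$ of the elements $w\in W$. The Grothendieck–Springer map is
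$$
\pi:\widetilde{\mathfrak g}=\{(gB,x)\in G/B\times\mathfrak g: x\in\mathrm{Ad}(g)\mathfrak b\}\longrightarrow\mathfrak g,\qquad (gB,x)\mapsto x.
$$

We use three classical facts.

**(F1)** The map $\pi$ is proper. Over the regular semisimple locus $U\subset\mathfrak g$ it is a covering of degree $|W|$. Its fibre over $x\in\mathfrak h_{\rm reg}=\mathfrak h\cap U$ consists of the points $(\dot wB,x)$. See [7, §3.1].

**(F2)** Let $\mathcal L(N)=G\times_BN$ be the homogeneous bundle associated with a finite-dimensional $B$-module $N$. Bott's formula [5] states that
$$H^i(G/B,\mathcal L(N))^G\cong H^i(\mathfrak n,N)^T.$$
In particular, this space is a subquotient of $(\Lambda^i\mathfrak n^*\otimes N)^T$.

**(F3)** On a complex manifold, the $\bar\partial$-complexes of smooth $(p,\bullet)$-forms and of $(p,\bullet)$-currents are both fine resolutions of the sheaf of holomorphic $p$-forms. On $\mathbb C^N$ this sheaf has no higher cohomology. See [10, Chapter 0 and §3.1].

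### 3.1. The complex

Let $Y$ be a smooth $G$-variety. For $y\in\mathfrak g$, let $v_y$ be the holomorphic vector field generating the action of $\exp(-sy)$. Consider the bounded complex of sheaves
$$
\mathcal K_Y=\mathbb C[\mathfrak g]\otimes\Omega_Y^\bullet,\qquad (\iota\omega)(y)=\iota_{v_y}\omega(y).
$$
Its sections are forms depending polynomially on $y$, and its differential is contraction. We place $p$-forms in cohomological degree $-p$. Let $\mathbb H(Y)$ be the total hypercohomology. It carries an action of $G$, and equivariant maps induce pullbacks.

For $Y=\mathfrak g$ we have $v_y(x)=[x,y]$. Identifying $\Lambda\mathfrak g^*$ with the constant forms gives
$$\mathbb H(\mathfrak g)=H(K(\mathfrak g)),\qquad \mathbb H(\mathfrak g)^G=H(K(\mathfrak g)^G),$$
because $\mathfrak g$ is affine and $G$ is reductive.

The differential $\iota$ preserves the grading $e=p+\deg_y$. On $\mathfrak g$ and $\widetilde{\mathfrak g}$ it also preserves the weight $m$ for scaling $x$. We take hypercohomology separately for each $e$, so that only bundles of finite rank occur, and then take the direct sum.

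Embed $\mathfrak h$ in $\widetilde{\mathfrak g}$ by $j(x)=(B,x)$. For $y\in\mathfrak h$, the field $v_y$ vanishes on $\mathfrak h\subset\mathfrak g$ and on $j(\mathfrak h)$. Restricting both $x$ and $y$ to $\mathfrak h$ therefore defines maps
$$
r:\mathbb H(\mathfrak g)\to K(\mathfrak h),\qquad
\tilde r:\mathbb H(\widetilde{\mathfrak g})\to K(\mathfrak h),\qquad r=\tilde r\,\pi^*.
$$
Since $K(\mathfrak h)$ has zero differential, we must show that $r$ maps $\mathbb H(\mathfrak g)^G$ isomorphically onto $K(\mathfrak h)^W$.

### 3.2. The calculation on $\widetilde{\mathfrak g}$

**Lemma 1.** *The map $\tilde r:\mathbb H(\widetilde{\mathfrak g})^G\to K(\mathfrak h)$ is an isomorphism.*

*Proof.* For a bounded complex $N$ of $B$-modules, put $F(N)=\mathbb H(G/B,\mathcal L(N))^G$. All complexes below are finite-dimensional in each bidegree $(m,e)$.

The projection $\widetilde{\mathfrak g}\to G/B$ is a vector bundle with fibre $\mathfrak b$, and $\iota$ is linear over functions. Pushing forward along this affine map gives
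$$
\mathbb H(\widetilde{\mathfrak g})^G=F(M),\qquad
M=\mathbb C[\mathfrak g]\otimes\Gamma\big(\mathfrak b,\Omega^\bullet_{\widetilde{\mathfrak g}}|_{\mathfrak b}\big).
$$
There are $B$-equivariant chain maps
$$M\xrightarrow{\ u\ }K(\mathfrak b)\xleftarrow{\ i\ }K(\mathfrak b/\mathfrak n)=K(\mathfrak h).$$
The map $u$ restricts $y$ to $\mathfrak b$ and pulls forms back to the fibre. The map $i$ is induced by $\mathfrak b\to\mathfrak b/\mathfrak n$. We show that $F(u)$ and $F(i)$ are isomorphisms.

Along the fibre $\mathfrak b$, the vector fields of $\mathfrak n_-$ give a complement to the vertical tangent bundle. They thus identify the tangent bundle of $\widetilde{\mathfrak g}$ there with $\mathfrak n_-\oplus\mathfrak b$. If $y=y_-+y_+$ with $y_-\in\mathfrak n_-$ and $y_+\in\mathfrak b$, then
$$v_y(B,x)=(y_-,[x,y_+]).$$
As a complex, $M$ is therefore the tensor product of $K(\mathfrak b)$ with the Koszul complex on the linear coordinates of $y_-$. The latter resolves $\mathbb C$, and $u$ is induced by its augmentation. So $u$ is a quasi-isomorphism, and $F(u)$ is an isomorphism.

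The algebra $K(\mathfrak b)$ is generated by three copies of $\mathfrak b^*$, whose weights are zero and the negative roots. Hence the image of $i$ is the weight-zero part, and every weight of $\operatorname{coker}i$ is a nonempty sum of negative roots. The weights of $\mathfrak n^*$ are also negative roots, so
$$(\Lambda\mathfrak n^*\otimes\operatorname{coker}i)^T=0,\qquad(\Lambda\mathfrak n^*)^T=\mathbb C.$$
By (F2), the first equality gives $F(\operatorname{coker}i)=0$, so $F(i)$ is an isomorphism. Since $B$ acts trivially on $K(\mathfrak h)$, the second gives $F(K(\mathfrak h))=K(\mathfrak h)$, represented by constant sections.

Finally, $\tilde r$ is $F(u)$ followed by evaluation at the base point of $G/B$ and restriction $K(\mathfrak b)\to K(\mathfrak h)$. This restriction is left inverse to $i$. Hence $\tilde r=F(i)^{-1}F(u)$. $\square$

### 3.3. The trace

**Lemma 2.** *There is a $G$-equivariant linear map $\operatorname{tr}:\mathbb H(\widetilde{\mathfrak g})\to\mathbb H(\mathfrak g)$ such that*
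$$\operatorname{tr}\circ\,\pi^*=|W|\cdot\mathrm{id},\tag{4}$$
$$r(\operatorname{tr}a)=\sum_{w\in W}w\cdot\tilde r(a)\qquad\text{for }a\in\mathbb H(\widetilde{\mathfrak g})^G.\tag{5}$$

*Proof.* We construct the trace analytically and then take a Taylor component.

Let $\mathbb H^{\rm an}(Y)$ be the hypercohomology of the holomorphic version of $\mathcal K_Y$. There is a natural map $\mathbb H(Y)\to\mathbb H^{\rm an}(Y)$. Since $v_y$ is holomorphic, $\iota$ anticommutes with $\bar\partial$. By (F3), $\mathbb H^{\rm an}(Y)$ is the cohomology of $\bar\partial+\iota$ on smooth forms depending polynomially on $y$. The inclusion of smooth forms into currents induces an isomorphism on this cohomology.

In these terms, $r$ and $\tilde r$ restrict a smooth cocycle to $x,y\in\mathfrak h$ and keep its components of type $(\bullet,0)$, which are holomorphic. This operation kills coboundaries: $\iota$ vanishes there, and a $\bar\partial$-exact form has no such components. The same applies to $U$, with $x\in\mathfrak h_{\rm reg}$.

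Since $\pi$ is proper, currents push forward by
$$\langle\pi_*\alpha,\psi\rangle=\langle\alpha,\pi^*\psi\rangle.$$
The two manifolds have the same dimension, so $\pi_*$ preserves bidegree. It commutes with $\bar\partial$, $\iota$ and $G$, because pullback of test forms does. We obtain a $G$-equivariant map
$$\pi_*:\mathbb H^{\rm an}(\widetilde{\mathfrak g})\to\mathbb H^{\rm an}(\mathfrak g).$$

The complements of $U$ and $\pi^{-1}(U)$ have measure zero. For a smooth form $\omega$ and a test form $\psi$ on $\mathfrak g$, (F1) therefore gives
$$\int_{\widetilde{\mathfrak g}}\pi^*(\omega\wedge\psi)=|W|\int_{\mathfrak g}\omega\wedge\psi.$$
Thus $\pi_*\pi^*\omega=|W|\omega$, which is (4) for $\pi_*$.

Now let $\alpha$ be a smooth cocycle representing an invariant class $a$. Over $U$, the current $\pi_*\alpha$ is the smooth form obtained by summing $\alpha$ over the sheets. This smooth form represents the restriction of $\pi_*a$ in $\mathbb H^{\rm an}(U)$, so it computes $r(\pi_*a)$ on $\mathfrak h_{\rm reg}$. By (F1), the sheets over $\mathfrak h_{\rm reg}$ are the maps $x\mapsto\dot w\cdot j(w^{-1}x)$. Hence
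$$
r(\pi_*a)=\sum_{w}w\cdot\tilde r(\dot w^{-1}a)=\sum_w w\cdot\tilde r(a)
$$
on $\mathfrak h_{\rm reg}$, and by continuity on $\mathfrak h$. This is (5) for $\pi_*$.

It remains to return to polynomials. By (F3), $\mathbb H^{\rm an}(\mathfrak g)$ is the homology of $\iota$ on global holomorphic forms depending polynomially on $y$. Taking the Taylor component of scaling weight $m$ is a $G$-equivariant chain map from this complex to $K(\mathfrak g)$, and it commutes with $r$.

For $a\in\mathbb H(\widetilde{\mathfrak g})$ of weight $m$, define $\operatorname{tr}a$ to be the weight-$m$ component of $\pi_*a$, and extend linearly. The maps $\pi^*$ and $\tilde r$ and the action of $W$ preserve weights, so (4) and (5) follow from the corresponding identities for $\pi_*$. $\square$

### 3.4. Conclusion

By (4), $\pi^*$ is injective. By Lemma 1, $r=\tilde r\pi^*$ is then injective on $\mathbb H(\mathfrak g)^G$. Its image lies in $K(\mathfrak h)^W$, because restriction is $N_G(T)$-equivariant.

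Conversely, let $f\in K(\mathfrak h)^W$. Lemma 1 provides an invariant class $a$ with $\tilde r(a)=f$. By (5), the invariant class $|W|^{-1}\operatorname{tr}a$ restricts to $f$. This proves Theorem B. $\square$

## 4. Consequences

**Proof of Corollary C.** Count bidegree $(m,e)$ with weight $q^mt^e$. The two even copies of $\mathfrak l^*$ generating $K(\mathfrak l)$ then have weights $q$ and $t$, and the odd copy has weight $qt$. An automorphism $g$ of $\mathfrak l$ has weighted supertrace
$$\frac{\det(1-qtg)}{\det(1-qg)\det(1-tg)}$$
on $K(\mathfrak l)$, with determinants taken on $\mathfrak l^*$.

For $\mathfrak l=\mathfrak g$, average over a maximal compact subgroup of $G$ and apply Weyl's integration formula. This shows that the left side of Corollary C is $|W|$ times the Euler characteristic of $K(\mathfrak g)^G$. For $\mathfrak l=\mathfrak h$, averaging over $W$ shows that the right side is $|W|$ times the Euler characteristic of $K(\mathfrak h)^W$. Each bidegree is finite-dimensional, so Theorem B gives equality. $\square$

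**The case of $\mathfrak{gl}_n$.** Here $K(\mathfrak h)^W$ is the $n$-th graded symmetric power of the vector space $k[x,y]\otimes\Lambda(\theta)$. Write $(z;q)_j=\prod_{0\le i<j}(1-zq^i)$. The Euler characteristic is the coefficient of $z^n$ in
$$
\prod_{a,b\ge0}\frac{1-q^{a+1}t^{b+1}z}{1-q^at^bz}=\frac1{(z;q)_\infty\,(tz;t)_\infty}.
$$
Euler's expansion $1/(z;q)_\infty=\sum_j z^j/(q;q)_j$ then gives
$$
\frac1{n!}\frac{(1-qt)^n}{(1-q)^n(1-t)^n}\,\mathrm{CT}\prod_{i\ne j}\frac{(1-qtu_i/u_j)(1-u_i/u_j)}{(1-qu_i/u_j)(1-tu_i/u_j)}
=\sum_{j=0}^n\frac{t^j}{(q;q)_{n-j}(t;t)_j}.
$$
This is [1, Theorem 5.1].

**The stable cases.** The inverse limits in [1, Theorems 4.2 and 8.2] are taken weight by weight over finite-dimensional complexes. Such limits commute with homology, so these theorems also follow from Theorem B.

**Degree zero.** The algebra $H_0(K(\mathfrak g))$ is the coordinate ring of the commuting scheme. Theorem B identifies its $G$-invariant subring with $k[\mathfrak h\times\mathfrak h]^W$. In particular this subring is reduced, which recovers the Lie algebra theorem of [14].
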